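\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}

\begin{document}
\title{The Segal conjecture for suspension spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the cyclic group of prime order $p$. The Segal conjecture asserts that
the canonical map $X\to X^{tG}$ is a $p$-adic equivalence if $X$ is a finite
spectrum, and it has been asked which other spectra share this property. We answer
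the question for the suspension spectrum of an arbitrary space, by a necessary and
sufficient condition on its homology. For simply connected spaces of finite type
the condition is equivalent to the conclusion of the Sullivan conjecture. We also
prove that no homological answer exists for general spectra: there are two
connective spectra of finite type, with the same mod $p$ homology and the same
complex bordism as comodules, only one of which has the property.
\end{abstract}

\section{Introduction}

Let $G=\Z/p$ act trivially on a spectrum $X$. The inclusion of constant maps gives
a canonical map $X\to X^{hG}\to X^{tG}$ to the Tate construction, and we call $X$ a
\emph{Segal spectrum} if this map is an equivalence after $p$-completion. By the
theorems of Lin \cite{Lin} and Gunawardena \cite{Gu}, finite spectra are Segal. On
the other hand, neither $H\F$ nor the suspension spectrum of $BG$ is so.

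Several families of infinite Segal spectra are known. Yuan \cite{Yu} treated sums of
copies of the sphere. Burklund and Subramanian \cite{BS1} proved that a bounded
below spectrum is Segal if its mod $p$ homology is \emph{$I$-complete}, that is,
complete with respect to the augmentation ideal $I$ of the Steenrod algebra, and
Subramanian \cite{Su} has extended their theorem to all finite $p$-groups. These are
sufficient conditions. The problem of deciding which spectra are Segal is posed in
\cite[Question 1.1]{Su}.

The unstable counterpart of this problem is classical for spaces of finite type.
Miller \cite{Mi} deduced the Sullivan conjecture from the vanishing of the groups
$\Ext^*(\Sigma^d\tilde H_*BG,M)$ in the category $\U_*$ of unstable homology modules,
and Lannes and Schwartz \cite{LS1} showed that a simply connected space of finite
type is $BG$-null exactly when its cohomology is locally finite. Our first result
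says that two of Miller's groups decide the stable problem, with no finiteness
assumption.

\medskip
{\bf Theorem \ref{main}.} {\it Let $X$ be a bounded below spectrum whose mod $p$
homology $M$ is unstable, for instance the suspension spectrum of any space. Then $X$
is Segal if and only if
$$\Hom_{\U_*}(\Sigma^d\tilde H_*BG,M)=0=\Ext^1_{\U_*}(\Sigma^d\tilde H_*BG,M)
\quad\text{for all } d\geq 0.$$}

The proof also locates the first nonzero homotopy group of the cofibre of the
canonical map, and we show that this cofibre is either trivial or has infinitely
many nonzero homotopy groups (Theorem \ref{dichotomy}). For spaces of finite type we
obtain the converse of the theorem of Burklund and Subramanian, and the Segal and
Sullivan conjectures turn out to hold for the same simply connected spaces
(Corollary \ref{finitetype}). A deduction of the Sullivan conjecture for finite
nilpotent complexes from the Segal conjecture is given in \cite{BS2}.

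In the second part of the paper we drop the instability hypothesis. We do not give a
criterion for arbitrary spectra. What we prove is that no condition on homology,
$I$-completeness or any other, can be such a criterion.

\medskip
{\bf Theorem \ref{twins}.} {\it There are connective spectra of finite type $X$ and
$X'$ such that $X$ is Segal and $X'$ is not, although $H_*X\cong H_*X'$ as comodules
over the dual Steenrod algebra, $MU_*X\cong MU_*X'$ as $MU_*MU$-comodules, and
$MU\otimes X\simeq MU\otimes X'$ as $MU$-modules.}
\medskip

The algebra in the first part rests on the computation of Adams, Gunawardena and
Miller \cite{AGM}, and follows the approach of Lannes and Zarati \cite{LZ2} to the
Segal conjecture through destabilization. The use of products to get beyond finite
type is taken from \cite{BS1}, and the fact that $\tilde H_*BG$ has projective
dimension at most one is a key idea of \cite{Mi}.

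{\bf Notation:} $S$ is the sphere spectrum, $H=H\F$, $A$ is the Steenrod algebra and
$A_*$ its dual. Homology has $\F$ coefficients and $M^\vee$ is the degreewise dual of
$M$. We omit $\Sigma^\infty$, and identify the spectrum $BG$ with the fibre of the
collapse $BG_+\to S$. We put $B=H_*(BG_+)$ and $P=H_*(BG)\subset B$. Bounded below
comodules are identified with bounded below right $A$-modules. For comodules we write
$\Ext^{s,t}(L,M)=\Ext^s(\Sigma^tL,M)$, and for left modules
$\Ext_A^{s,t}(N,N')=\Ext^s_A(N,\Sigma^tN')$. If $L$ and $N$ are bounded below and of
finite type, then $\Ext^{s,t}(L,N^\vee)\cong\Ext_A^{s,t}(N,L^\vee)$.

\section{The Tate construction and the Segal defect}

In this section we introduce the functor that measures the failure of the Segal
conjecture, and a spectral sequence that computes it.

\begin{defn}
The \emph{Segal defect} $\delta X$ is the $p$-completion of the cofibre of the
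canonical map $X\to X^{tG}$.
\end{defn}

Let $n\colon BG_+\otimes BG_+\to S$ be the difference map $BG\times BG\to BG$
followed by the transfer. The norm $X\otimes BG_+\to F(BG_+,X)$ is adjoint to
$X\otimes n$. Let $\tau$ be the restriction of $n$ to $BG_+\otimes BG$. Dividing by
the constant maps we get a cofibre sequence
\begin{equation}\label{cof}
(X\otimes BG_+)^\wedge_p\longrightarrow F(BG,X^\wedge_p)\longrightarrow\delta X,
\end{equation}
whose first map is adjoint to $X\otimes\tau$.

\begin{lemma}\label{basic}
The functor $\delta$ is exact. If $Y$ is finite, then $\delta Y=0$ and
$\delta(Y\otimes X)\simeq Y\otimes\delta X$. If $(X_j)$ is a tower in which the
connectivity of the fibres tends to infinity, then
$\delta(\lim X_j)\simeq\lim\delta X_j$.
\end{lemma}

\begin{proof}
Exactness is clear, and the statements about $Y$ follow from it and from
\cite{Lin,Gu}. The middle term of (\ref{cof}) commutes with all limits. The first
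one commutes with the given limit because tensoring with $BG_+$ preserves
connectivity.
\end{proof}

The Segal conjecture for stable maps $BG\to BG$ \cite{LMM,MSZ} says that, after
$p$-completion, $F(BG_+,BG_+)$ is the sum of $BG_+\otimes BG_+$, included by the norm,
and of one copy of $BG_+$ for each endomorphism of $G$. The trivial endomorphism
corresponds to the constant maps. Hence
\begin{equation}\label{Z}
Z:=\delta(BG_+)\simeq\textstyle\bigoplus_{p-1}(BG_+)^\wedge_p .
\end{equation}

We now set up the spectral sequence. Let $\bar H$ be the fibre of $S\to H$. The
comodules $I^s=H_*(H\otimes\Sigma^s\bar H^{\otimes s})$ form the resolution of $\F$
given by the canonical Adams tower, and $I^\bullet\otimes M$ is an injective
resolution of any comodule $M$. So $\Ext^{*,*}(L,M)$ is the cohomology of the complex
$$K^s(L,M)=\Hom_{A_*}(L,I^s\otimes M)\cong
\Hom_{\F}\big(L,H_*(\Sigma^s\bar H^{\otimes s})\otimes M\big).$$

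As $H^0(BG_+\otimes BG)=0$, the map $\tau$ lifts to
$\bar\tau\colon BG_+\otimes BG\to\bar H$, and defines a class
$[\tau]\in\Ext^{1,1}(B\otimes P,\F)$. Since $I^{s+1}=I^s\otimes H_*(\Sigma\bar H)$,
the map $\bar\tau_*$ gives, with the usual signs, a natural chain map
$$\theta_M\colon K^{s,t}(\F,M\otimes B)\longrightarrow K^{s+1,t+1}(P,M)$$
which represents the product with $[\tau]$. Let $D(M)$ be its mapping cone, graded by
$$D^{s,t}(M)=K^{s,t}(P,M)\oplus K^{s,t-1}(\F,M\otimes B),\qquad s\geq0 .$$
On non-negatively graded comodules, the functors $K(L,-)$ and $D$ are exact. They also
commute with degreewise products, because $H_*(\bar H^{\otimes s})$ and $B$ are bounded
below and of finite type.

\begin{prop}\label{ss}
If $X$ is bounded below, there is a tower $\cdots\to C_1\to C_0=\delta X$ with
$\lim C_s=0$ whose spectral sequence has $(E_1,d_1)=D(H_*X)$.
\end{prop}

\begin{proof}
Let $X_s=\bar H^{\otimes s}\otimes X$, with structure maps $X_{s+1}\to X_s$ that apply
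$\bar H\to S$ to the first factor. Inserting $\bar\tau$ as the last factor $\bar H$
defines a map of towers $f\colon X_s\otimes BG_+\to F(BG,X_{s+1})$. Let $C_s$ be the
$p$-completed cofibre of the composite
$$X_s\otimes BG_+\stackrel{f}{\longrightarrow}F(BG,X_{s+1})\longrightarrow F(BG,X_s).$$
Then $C_0=\delta X$ by (\ref{cof}). The composite factors through the next stage of
its target, so it is null on the layers, and the $E_1$-term of its cofibre is the
mapping cone of the chain map induced by $f$. This chain map is $\theta_{H_*X}$.
Finally, the Adams towers of the bounded below spectra $X$ and $X\otimes BG_+$
converge to their $p$-completions \cite{Bo}, so $\lim C_s=0$.
\end{proof}

Our $E_2$-terms will not be of finite type, so we record the exact convergence
statement that we need.

\begin{lemma}\label{conv}
Let $(C_s)$ be a tower of spectra with $\lim C_s=0$, and assume that $E_2^{s,t}=0$ for
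$t-s<d$. Then $\pi_iC_0=0$ for $i<d$. If moreover $E_2^{0,d}\neq0$ or
$E_2^{1,d+1}\neq0$, then $\pi_dC_0\neq0$.
\end{lemma}

\begin{proof}
Fix $i\leq d$, and let $U_s$ be the image of $\pi_i(C_0/C_{s+1})\to\pi_i(C_0/C_s)$. The
obstruction to lifting $x\in\pi_i(C_0/C_{s+1})$ one step is a $d_1$-cycle in
$\pi_{i-1}(C_{s+1}/C_{s+2})$, so it is $d_1y$ for some $y\in\pi_i(C_s/C_{s+1})$. Then
$x-y$ lifts, and has the same image as $x$ in $\pi_i(C_0/C_s)$. Thus $U_{s+1}\to U_s$ is
onto. It follows that $\lim^1_s\pi_i(C_0/C_s)=0$ and that $\pi_iC_0\to U_s$ is onto.

Suppose that $i<d$ and $U_s=0$. An element of $U_{s+1}$ then comes from a $d_1$-cycle
in $\pi_i(C_s/C_{s+1})$. This cycle is a boundary, and so it dies in $C_0/C_{s+1}$.
Hence all the $U_s$ vanish, and $\pi_iC_0=0$ by the Milnor sequence.

For $s\leq1$, the kernel of $\pi_d(C_s/C_{s+1})\to\pi_d(C_0/C_{s+1})$ consists of the
$d_1$-boundaries. So a nonzero class in $E_2^{s,s+d}$ gives a nonzero element of
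$U_{s+1}$, and this lifts to $\pi_dC_0$.
\end{proof}

\section{Lannes' functor and the homology of $D(M)$}

We devote this section to the computation of the cohomology of $D(M)$ for unstable
$M$. We first work in the category $\U$ of unstable left $A$-modules. As usual, $F(n)$
is the free unstable module on a class of degree $n$, $J(m)$ is the (finite)
Brown--Gitler module, and $\bar T$ is the left adjoint of $P^\vee\otimes-$. The letter
$V$ denotes a finite elementary abelian $p$-group. We will use the following known
results; see also \cite{Sc} for (a) and (b).

\begin{enumerate}
\item[(a)] \cite{La} The functor $\bar T$ is exact and commutes with sums and
suspensions. We have $\bar TF(n)=\bigoplus_{i<n}F(i)$, and $\bar TH^*V$ is a sum of
copies of $H^*V$ indexed by the nonzero $\alpha\in\Hom(G,V)$, the unit being induced
by the maps $(g,v)\mapsto\alpha(g)+v$. Moreover, $\bar TN=0$ if and only if $N$ is
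locally finite.
\item[(b)] \cite{LZ1,LS2} The modules $H^*V\otimes J(m)$ are injective in $\U$, and
every unstable module embeds in a direct sum of them.
\item[(c)] (\cite{LZ2} for $p=2$, \cite{Za,Po} for $p$ odd.) Let $\mathbf D_s$ be the
$s$-th left derived functor of destabilization. If $N$ is unstable, then
$\mathbf D_s(\Sigma^{1-s}N)$ is the suspension of an unstable module.
\item[(d)] \cite[Theorem 1.6]{AGM} The maps $(g,v)\mapsto\alpha(g)+v$ and the product
with the class of $n$ induce an isomorphism
$$\bigoplus_{\alpha\in\Hom(G,V)}\Ext_A^{s,t}(H^*V,\F)\ \oplus\
\Ext_A^{s-1,t-1}(H^*V\otimes B^\vee,\F)\cong\Ext_A^{s,t}(H^*V,B^\vee).$$
\end{enumerate}

\begin{prop}\label{cohom}
For every unstable module $N$, the unit $N\to P^\vee\otimes\bar TN$ and the product
with $[\tau]$ induce an isomorphism
$$\Ext_A^{s,t}(\bar TN,\F)\oplus\Ext_A^{s-1,t-1}(N\otimes B^\vee,\F)
\longrightarrow\Ext_A^{s,t}(N,P^\vee).$$
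\end{prop}

\begin{proof}
As $\bar T$ is exact, both sides take short exact sequences in $N$ to long exact
sequences, and the map commutes with the connecting homomorphisms up to sign. Both
sides take sums to products.

For $N=H^*V$, divide the isomorphism (d) by the summand $\alpha=0$, whose image is
$\Ext_A(H^*V,\F)\subset\Ext_A(H^*V,B^\vee)$. By (a), the result is the map of the
statement. The statement then holds for the suspensions of $H^*V$. Filtering $J(m)$ by
degrees, it holds for $H^*V\otimes J(m)$, and so for all sums of these modules.

Next we see that both sides vanish if $s>t$. On the left this is because $\bar TN$ and
$N\otimes B^\vee$ are non-negatively graded. On the right, the injectivity of $P^\vee$
in $\U$ gives
$$\Ext_A^{s,t}(N,P^\vee)\cong\Hom_\U(\mathbf D_s\Sigma^{-t}N,P^\vee).$$
Since $\Sigma^{-t}N=\Sigma^{1-s}(\Sigma^{s-t-1}N)$, the module $\mathbf D_s\Sigma^{-t}N$
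is a suspension by (c). A suspension has no nonzero map to $P^\vee$, because its image
under $\bar T$ is zero in degree $0$.

Now fix $t$ and use descending induction on $s$. By (b) there is an exact sequence
$0\to N\to E\to N'\to0$ in which $E$ satisfies the statement. If the map is bijective
in degree $s+1$ for all modules, the four lemma shows that it is onto in degree $s$
for $N$. As $N$ is arbitrary, it is also onto for $N'$, and a second application of
the four lemma shows that it is injective for $N$.
\end{proof}

We turn to homology. Let $\U_*$ be the category of non-negatively graded right
$A$-modules $M$ such that $M_{n+|a|}\cdot a=0$ whenever $a$ annihilates the generator
of $F(n)$. It contains the homology of every space. The categories $\U$ and $\U_*$ are
the left and right modules over a small $\F$-linear category whose objects are the
integers $n\geq0$ and whose morphism spaces are the finite vector spaces $F(n)^{n'}$.
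In $\U_*$, the modules $F(n)^\vee$ are injective cogenerators, and
$\Hom(J(m)^\vee,M)=M_m$.

\begin{defn}
Let $R\colon\U_*\to\U_*$ be the right adjoint of $P\otimes-$, and let $R^i$ be its
right derived functors, so that
$(R^iM)_m=\Ext^i_{\U_*}(P\otimes J(m)^\vee,M)$.
\end{defn}

\begin{lemma}\label{pd}
We have $R^i=0$ for $i\geq2$. If $N\in\U$, then $R^0(N^\vee)=(\bar TN)^\vee$ and
$R^1(N^\vee)=0$.
\end{lemma}

\begin{proof}
Let $L=P\otimes J(m)^\vee$. Over the small category above we have
$$\Ext^i_{\U_*}(L,N^\vee)\cong\Tor_i(L,N)^\vee\cong\Ext^i_\U(N,L^\vee),$$
and $L^\vee=P^\vee\otimes J(m)$ is injective by (b). This proves the second statement,
and shows that $L$ is flat. A countably presented flat module is a sequential colimit
of projective modules, so $L$ has projective dimension at most one.
\end{proof}

\begin{prop}\label{les}
For every $M\in\U_*$ there is a long exact sequence
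\begin{multline*}
\cdots\to\Ext^{s,t}(\F,R^0M)\to H^{s,t}D(M)\to\\
\Ext^{s-1,t}(\F,R^1M)\to\Ext^{s+1,t}(\F,R^0M)\to\cdots
\end{multline*}
\end{prop}

\begin{proof}
Tensoring with $P$ and applying the counit we get a natural chain map
$$\varepsilon_M\colon K(\F,RM)\to K(P,P\otimes RM)\to K(P,M)\to D(M).$$
For $M=F(n)^\vee$, both $M$ and $RM=(\bar TF(n))^\vee$ are of finite type. In this case
Proposition \ref{cohom} says that $\theta_M$ is injective in cohomology and that
$\varepsilon_M$ identifies $\Ext(\F,RM)$ with its cokernel. So $\varepsilon_M$ is a
quasi-isomorphism. Since $R$, $K(\F,-)$ and $D$ commute with products, the same is true
for every product of modules $F(n)^\vee$.

Choose a resolution $M\to E^\bullet$ by such products. As $D$ is exact and all the
double complexes involved lie in the first quadrant, we obtain quasi-isomorphisms
$$D(M)\longrightarrow\operatorname{Tot}D(E^\bullet)\longleftarrow
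\operatorname{Tot}K(\F,RE^\bullet).$$
By Lemma \ref{pd}, the only cohomology modules of $RE^\bullet$ are $R^0M$ and $R^1M$.
The sequence is the one associated with the truncation of this complex.
\end{proof}

\section{The Segal conjecture for suspension spectra}

We can now state the main result of the paper. Since $\delta$ commutes with
suspension, it also applies to the spectra whose homology becomes unstable after
finitely many suspensions.

\begin{thm}\label{main}
Let $X$ be a bounded below spectrum such that $M=H_*X$ belongs to $\U_*$. Then $X$ is
Segal if and only if
$$\Hom_{\U_*}(\Sigma^dP,M)=0=\Ext^1_{\U_*}(\Sigma^dP,M)\quad\text{for all }d\geq0.$$
\end{thm}

The theorem will follow from a more precise statement. Let $a$ and $b$ be the lowest
degrees in which $R^0M$ and $R^1M$, respectively, are nonzero, with the value $\infty$
for the zero module.

\begin{thm}\label{hurewicz}
Let $X$ be as in Theorem \ref{main} and let $c=\min(a,b-1)$. Then $\pi_i\delta X=0$ for
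$i<c$. If $c$ is finite, then $\pi_c\delta X\neq0$.
\end{thm}

\begin{proof}
If a comodule $L$ vanishes below degree $e$, then $\Ext^{s,t}(\F,L)=0$ for $t-s<e$, and
$\Ext^{0,e}(\F,L)=L_e$. By Proposition \ref{les}, the spectral sequence of Proposition
\ref{ss} therefore has $E_2^{s,t}=0$ for $t-s<c$.

Assume that $c$ is finite. If $c=a$, then $E_2^{0,c}=(R^0M)_a\neq0$. Otherwise
$c=b-1<a$, and in the exact sequence
$$E_2^{1,b}\longrightarrow(R^1M)_b\longrightarrow\Ext^{2,b}(\F,R^0M)$$
the last group is zero, so $E_2^{1,c+1}\neq0$. Now apply Lemma \ref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{hurewicz}, $X$ is Segal if and only if $R^0M=R^1M=0$. The functor $R$
preserves injectives, because its left adjoint is exact. Hence for every $L\in\U_*$ we
have $\Hom(P\otimes L,M)=\Hom(L,R^0M)$, and if $R^0M=0$ also
$\Ext^1(P\otimes L,M)=\Hom(L,R^1M)$. Take $L=\Sigma^d\F$, and observe that a nonzero
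module whose lowest degree is $d$ receives a nonzero map from $\Sigma^d\F$.
\end{proof}

\subsection{The dichotomy theorem}

When the Segal conjecture fails for one of these spectra, it fails in infinitely many
degrees.

\begin{thm}\label{dichotomy}
Let $X$ be as in Theorem \ref{main}. Then either $\delta X=0$, or $\delta X$ has
infinitely many nonzero homotopy groups.
\end{thm}

The proof uses a variant of the theorem of Margolis and Lin on maps from
Eilenberg--MacLane spectra to finite spectra.

\begin{lemma}\label{nomaps}
If $W$ is bounded below and $H_*W\in\U_*$, then $F(H,W^\wedge_p)=0$.
\end{lemma}

\begin{proof}
By the Adams spectral sequence and Lemma \ref{conv}, it is enough to see that
$K(A_*,M)$ is acyclic for all $M\in\U_*$. Resolving $M$ as in the proof of Proposition
\ref{les}, we may assume that $M=F(n)^\vee$, and then we must show that
$\Ext_A^{*,*}(F(n),A)=0$. The module $A$ is injective among bounded below modules
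\cite[Chapter 13]{Ma}, so only $\Hom$ needs to be considered. Every element of $F(n)$
is killed by $\mathcal P^i$ (by $Sq^i$ if $p=2$) for all large $i$, whereas no nonzero
element of $A$ is, as one sees in the admissible basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Lemma \ref{nomaps} applies to $X$ and to $X\otimes BG_+$, so $F(H,\delta X)=0$ by
(\ref{cof}). Suppose that $\delta X$ is nonzero and bounded above. As it is
$p$-complete, $(\delta X)/p$ is nonzero and bounded above too. An element of order $p$
in its top homotopy group gives an essential map from a suspension of $H$, which is a
contradiction.
\end{proof}

\subsection{Examples}

We begin with spaces of finite type, where all the natural conditions agree.

\begin{cor}\label{finitetype}
Let $Y$ be a space whose mod $p$ homology is of finite type. The following are
equivalent:
\begin{enumerate}
\item $\Sigma^\infty Y$ is Segal.
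\item $H^*Y$ is locally finite.
\item $H_*Y$ is $I$-complete.
\item For every finite $p$-group $\pi$, the map
$F(B\pi_+,S^\wedge_p)\otimes\Sigma^\infty Y\to F(B\pi_+,(\Sigma^\infty Y)^\wedge_p)$ is a
$p$-adic equivalence.
\end{enumerate}
If $Y$ is simply connected, they hold if and only if $\map_*(BG,Y)\simeq *$.
\end{cor}

\begin{proof}
Put $N=\tilde H^*Y$. By Lemma \ref{pd} and Theorem \ref{hurewicz}, (1) means that
$\bar TN=0$, which is (2) by (a).

In degree $m$, the subspace $I^rN^\vee$ is the annihilator of $\{x\in N^m: I^rx=0\}$.
As $N^m$ is finite, (3) says that every $x\in N$ is killed by a power of $I$. Only
finitely many of the standard generators of $A$ act nontrivially on a given element of
an unstable module, so this is equivalent to (2).

The implication from (3) to (4) is the main theorem of \cite{Su}, and (4) for $\pi=G$
is a restatement of (1). The last assertion is the theorem of Miller and
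Lannes--Schwartz \cite{Mi,LS1}.
\end{proof}

Thus the loop space of a $2$-connected finite complex has a Segal suspension spectrum,
while $S^3\langle3\rangle$ does not. The next example shows that the $\Ext^1$ condition
cannot be omitted from Theorem \ref{main}.

\begin{example}
Let $Y$ be the wedge of the lens spaces $S^{2k-1}/G$, $k\geq1$, and let
$M=\tilde H_*Y$. Since $P^\vee$ has no nonzero finite submodule,
$\Hom(\Sigma^dP,M)=0$ for all $d$, and so $a=\infty$. The description of $P$ as the
union of the homologies of the lens spaces gives an exact sequence
$0\to M\to M\to P\to0$, which cannot split. Hence $b=0$, and Theorem \ref{hurewicz}
gives $\pi_{-1}(\Sigma^\infty Y)^{tG}\neq0$.
\end{example}

\section{Spectra with the same homology}

In this last section we show that, without the instability hypothesis, homology does
not decide the Segal conjecture.

\begin{thm}\label{twins}
There are connective spectra of finite type $X$ and $X'$ such that $X$ is Segal and
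$X'$ is not, although $H_*X\cong H_*X'$ as $A_*$-comodules, $MU_*X\cong MU_*X'$ as
$MU_*MU$-comodules, and $MU\otimes X\simeq MU\otimes X'$ as $MU$-modules.
\end{thm}

The main tool is a construction which transfers an arbitrary tower of finite spectra
to the Segal defect of a connective spectrum. Recall the spectrum $Z$ of (\ref{Z}).

\begin{prop}\label{realize}
For every tower $\cdots\to Y_1\to Y_0$ of finite spectra there is a connective spectrum
$X$ of finite type with $\delta X\simeq\lim_j(Y_j\otimes Z)$.
\end{prop}

\begin{proof}
Let $\lambda$ be a faithful complex character of $G$, and let $L(m)$ be the Thom
spectrum of $m\lambda$ over $BG$. Its bottom cell is in dimension $2m$, and
$L(0)=BG_+$. For $m<m'$, the fibre of the natural map $L(m)\to L(m')$ is a Thom
spectrum over the lens space $S((m'-m)\lambda)/G$, so it is finite. By Lemma
\ref{basic}, these maps identify all the $\delta L(m)$ with $Z$.

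Let $Y'_0=Y_0$, and let $Y'_j$ be the fibre of $Y_j\to Y_{j-1}$ for $j\geq1$. Choose
$m_0<m_1<\cdots$ so that $F_j=Y'_j\otimes L(m_j)$ is $j$-connected. We define
inductively spectra $X_j$ and maps $u_j\colon X_j\to Y_j\otimes L(m_j)$ with finite
fibre. Start with $X_0=F_0$ and the identity, and let $X_{j+1}$ be the pullback of
$$X_j\stackrel{u_j}{\longrightarrow}Y_j\otimes L(m_j)\longrightarrow
Y_j\otimes L(m_{j+1})\longleftarrow Y_{j+1}\otimes L(m_{j+1}).$$
The projection $u_{j+1}$ has the same fibre as the composite of the first two maps, and
this fibre is finite. So the maps $u_j$ identify the tower $(\delta X_j)$ with
$(Y_j\otimes Z)$.

The fibre of $X_{j+1}\to X_j$ is $F_{j+1}$. Hence $X=\lim X_j$ is connective and of
finite type, and $\delta X\simeq\lim\delta X_j$ by Lemma \ref{basic}.
\end{proof}

We need a tower whose limit vanishes for reasons that homology cannot see. Say that a
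map $f$ is \emph{$MU$-null} if $MU\otimes f$ is null as a map of $MU$-modules. Such a
map is zero in $MU_*$ and in $H_*$.

\begin{lemma}\label{detect}
For every finite spectrum $Y$ and every $j\geq0$ there is a map of finite spectra
$f\colon Y\to W$ which is the composite of two $MU$-null maps, and such that
$f\otimes Z/p$ is injective on $\pi_t$ for $|t|\leq j$.
\end{lemma}

\begin{proof}
It is known that $F(MU,S^\wedge_p)=0$; see \cite[\S3]{Ra} and \cite[\S7]{HP}. By
\cite{Lin,Gu}, $(BG_+)^\wedge_p$ is a retract of $F(BG_+,S^\wedge_p)$, so
$F(MU,Z)=0$ by (\ref{Z}). Put $Q=Y\otimes Z/p$, and let $E$ be the fibre of the unit
$S\to MU$. Then $F(MU,Q)=0$, and the map $E\otimes E\to S$ induces an equivalence
$Q\simeq F(E\otimes E,Q)$.

Let $E_k$ be the $k$-skeleton of $E$, which we may take to be finite. The homotopy
groups of $Q$ are finite, so there is no $\lim^1$ term, and
$$\pi_tQ\cong\lim_k\pi_tF(E_k\otimes E_k,Q).$$
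Again by finiteness, there is a $k$ such that $\pi_tQ$ injects into the $k$-th group
for all $|t|\leq j$. The map $E_k\to S$ is $MU$-null, and hence so is its dual
$e\colon S\to E_k^*$, where $E_k^*=F(E_k,S)$. Take
$f=Y\otimes e\otimes e\colon Y\to Y\otimes E_k^*\otimes E_k^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twins}]
Let $Y_0=S$, and let $Y_{j+1}$ be the fibre of the map $f_j\colon Y_j\to W_j$ given by
Lemma \ref{detect} for $Y_j$ and $j$. Let $X$, $X_j$ and $F_j$ be the spectra
constructed from this tower in the proof of Proposition \ref{realize}, and put
$X'=\bigoplus_jF_j$.

The map $\pi_t(Y_{j+1}\otimes Z/p)\to\pi_t(Y_j\otimes Z/p)$ is zero for $|t|\leq j$, so
$(\delta X)/p=0$. As $\delta X$ is $p$-complete, $X$ is Segal. On the other hand, $X'$
has the summand $F_0=L(m_0)$, whose defect is $Z\neq0$. So $X'$ is not Segal.

It remains to compare the homologies. By construction, $X_{j+1}$ is the fibre of
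$$g\colon X_j\longrightarrow Y_j\otimes L(m_{j+1})
\xrightarrow{\ f_j\otimes1\ }W_j\otimes L(m_{j+1})=\Sigma F_{j+1},$$
and $g=g''g'$ with $g'$ and $g''$ both $MU$-null. Let $h_*$ be $H_*$ or $MU_*$. The
fibre sequences of $g'$ and of $g$ give short exact sequences in $h_*$, both with
quotient $h_*X_j$. The map from the first to the second is induced by $g''$ on the
subobjects, so it is zero there. It therefore factors through a comodule section of
$h_*X_{j+1}\to h_*X_j$, and we get
$$h_*X_{j+1}\cong h_*X_j\oplus h_*F_{j+1}$$
as comodules, compatibly with the projection to $h_*X_j$. Since $g$ is $MU$-null,
there is a similar splitting of the $MU$-module $MU\otimes X_{j+1}$. As $F_j$ is
$j$-connected, these towers are eventually constant in each degree. Passing to the
limit we obtain $h_*X\cong h_*X'$ and $MU\otimes X\simeq MU\otimes X'$.
\end{proof}

\begin{remark}
Each $F_j$ has unstable homology after finitely many suspensions, and $H_*X$ is the
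direct sum of the $H_*F_j$. In Theorem \ref{main} it is therefore essential that a
single suspension makes the whole module unstable.
\end{remark}

By Proposition \ref{ss}, a bounded below spectrum is Segal whenever $D(H_*X)$ is
acyclic. Theorem \ref{twins} shows that the converse is false, and leaves open the
following weaker form of it.

\medskip
\textbf{Question}: Let $M$ be the homology of a connective spectrum of finite type,
and assume that every such spectrum with homology $M$ is Segal. Is $D(M)$ acyclic?

\end{document}
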